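# Exact many body degeneracies of non interacting spinless fermions in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-body spectrum of $N$ free fermions on $L$ levels can be expanded over universal "principal spectra", whose values are sums of roots of unity. Enumerating configurations gives the occurrence numbers of these values at a cost exponential in $L$. We show that any occurrence number, and the degeneracy of any many-body level of the tight-binding ring, can be computed exactly in time $2^{O(L/\log L)}$ for all $L$ and $N$. The time is polynomial for large families of sizes. We then show that little room for improvement remains: both problems are #P-complete, and the exponential time hypothesis excludes time $2^{O(L^{1-\varepsilon})}$. Finally, we prove that the first principal spectrum has at least $1.21^L$ distinct values for every $L$, and at most $1.325^L$ for a positive fraction of all $L$. A complete table is therefore exponentially long at every size, although each entry can be found in subexponential time.

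## I. Introduction

The many-body density of states (MBDoS) counts the states available to an isolated quantum system at a given energy. For free fermions its smooth part is well understood, from Bethe's formula at low energy [1] to the Gaussian law in the bulk [2]. Its exact form depends on arithmetic relations between the single-body energies. These relations enter rigorous proofs of thermalization, where a prime system size is used to control degeneracies [3]. They also govern the exponential degeneracies of the XX chain [4].

Exact expressions are known for equally spaced levels [5]. For lattice models, Lefèvre, Zawadzki and Ithier [6] expanded the many-body spectrum over the principal components of a filling matrix. They obtained the distribution of each component by listing configurations up to circular permutation. For the first component, which determines the MBDoS of the tight-binding ring, the list has about $\binom LN/L$ entries. General subset-sum methods are faster but still exponential. Meeting in the middle counts solutions in time about $2^{L/2}$ [7], and a recent preprint reports $O(2^{0.49L})$ for deciding existence [8].

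On the arithmetic side, the linear relations between roots of unity are classical [9]. They give formulas for the number of subsets with zero sum when $L$ has at most two distinct prime factors [10], and uniqueness results for the Fourier coefficients of binary strings [11]. On the complexity side, the density of states is known to be #P-hard when the couplings of the Hamiltonian are part of the input [12]. That result does not cover a fixed, translation invariant, free model.

In this work we determine the cost of the exact counting problem of Ref. [6] almost completely. We give an algorithm for individual occurrence numbers that is subexponential at every size (Result 1), and a nearly matching conditional lower bound (Result 2). We also bound the number of distinct values from both sides (Result 3). Linear independence only guarantees $2^{\varphi(L)}$ values, where $\varphi$ is Euler's function, and this is subexponential when $L$ has many small prime factors. Our lower bound is exponential for all $L$.

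Section II sets up the counting problem. Section III derives the three results. Section IV applies them to tight-binding and Ising chains, and Sec. V concludes.

## II. Principal Components and Occurrence Numbers

Let $\zeta_q=e^{2\pi i/q}$. A many-body state is a string $n\in\{0,1\}^L$, indexed by $\mathbb Z_L$, with $N=|n|$ ones. The expansion of Ref. [6] reads

$$
E(n)=\sum_k\epsilon_kn_k=\sum_\ell\tilde\epsilon_\ell\,U_\ell(n),\qquad U_\ell(n)=\frac1{\sqrt L}\sum_kn_k\zeta_L^{k\ell},
$$

where $\tilde\epsilon$ is the discrete Fourier transform of $\epsilon$. The distribution of $U_\ell$ is the $\ell$-th principal spectrum. It depends only on $\gcd(\ell,L)$ and is trivial for $\ell=0$, so we take $\ell$ to be a proper divisor of $L$. With $q=L/\ell$,

$$
\sqrt L\,U_\ell(n)=\sum_{k\in\mathbb Z_q}m_k\zeta_q^k,\qquad m_k=\sum_{k'\equiv k \bmod q}n_{k'}. \tag{1}
$$

The tight-binding ring, $\epsilon_k=-2t\cos(2\pi k/L)$, has the same form with $q=L$:

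$$
E(n)=-t\sum_{k\in\mathbb Z_L}m_k\zeta_L^k,\qquad m_k=n_k+n_{-k}. \tag{2}
$$

In both cases we specify a target value by an integer vector $m^*$ with entries of $O(\log L)$ bits. For the ring we take $m^*_{-k}=m^*_k$. Two vectors give the same value when their difference lies in the lattice of relations

$$
K_q=\Big\{v\in\mathbb Z^q:\ \sum_kv_k\zeta_q^k=0\Big\}.
$$

The occurrence numbers $g_N$ of the target are the coefficients of

$$
G(x)=\sum_Ng_Nx^N=\sum_{n:\ m(n)-m^*\in K_q}x^{|n|}.
$$

For the ring, $g_N$ is the exact $N$-particle MBDoS at the target energy. Sums of roots of unity are compared exactly, in polynomial time, by reduction modulo the cyclotomic polynomial.

## III. Spinless Fermions

### A. The cell decomposition

We first put the classical description of $K_q$ [9] in a convenient form. Let $r$ be the product of the distinct primes dividing $q$, let $P$ be the largest of them, and set $s=r/P$. Every $k\in\mathbb Z_q$ is uniquely

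$$
k=j+i\,q/P+a\,q/s,\qquad 0\le j<q/r,\quad 0\le i<P,\quad 0\le a<s.
$$

Fixing $j$ defines a *block* of $r$ levels. Fixing $j$ and $i$ defines a *cell* $C$ of $s$ levels, with cell sum $\sigma_C(v)=\sum_av_k\zeta_s^a$.

We have $\zeta_q^k=\zeta_q^j\zeta_P^i\zeta_s^a$. The field $\mathbb Q(\zeta_q)$ has degree $q/r$ over $\mathbb Q(\zeta_r)$, so the $\zeta_q^j$ are linearly independent over the latter. The field $\mathbb Q(\zeta_r)$ has degree $P-1$ over $\mathbb Q(\zeta_s)$, so every relation between the $\zeta_P^i$ over $\mathbb Q(\zeta_s)$ is a multiple of their sum. Hence

$$
v\in K_q\iff\text{within each block, the $P$ cell sums of $v$ are equal.} \tag{3}
$$

For squarefree $q$, the residues of $k$ modulo the primes dividing $q$ serve as coordinates on $\mathbb Z_q$. A *line* in direction $p$ is obtained by letting the coordinate modulo $p$ vary and fixing the others. Its roots of unity form a regular $p$-gon, so its indicator vector lies in $K_q$.

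Lines generate $K_q$. Indeed, subtracting lines in direction $P$ makes a given $v\in K_q$ vanish on one cell. All cell sums then vanish by Eq. (3), and induction on the number of primes applies within each cell.

### B. Counting without enumeration

By Eq. (3), the cells of a block become independent once their common sum $z$ is fixed. For $U_\ell$, tabulate the single-cell polynomials

$$
T(z)=\sum_{m\in\{0,\dots,\ell\}^s:\ \sum_am_a\zeta_s^a=z}\ \prod_a\binom{\ell}{m_a}x^{m_a}.
$$

Each state determines one value of $z$ per block, so

$$
G(x)=\prod_{\text{blocks }B}\ \sum_z\ \prod_{\text{cells }C\subset B}T\big(\sigma_C(m^*)+z\big). \tag{4}
$$

Each sum has at most $(\ell+1)^s$ nonzero terms, which are located from the table of any one cell.

For the ring, the mirror map $k\mapsto-k$ permutes blocks and cells. Since $m-m^*$ is symmetric, the condition on $-B$ is the complex conjugate of the condition on $B$. We therefore keep one block from each set $\{B,-B\}$.

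For a cell $C$ of such a block, let $T_C(z)$ be the sum of $x^{|n|}$ over those fillings of $C\cup-C$ that satisfy $\sigma_{C'}(m-m^*)=z$ for each $C'\in\{C,-C\}$ contained in $B$. At most $4^s$ fillings must be examined. The distinct sets $C\cup-C$ partition $B\cup-B$, which gives

$$
G(x)=\prod_{\{B,-B\}}\ \sum_z\ \prod_{\{C,-C\}}T_C(z). \tag{5}
$$

Cells are always small compared with the system. Chebyshev's bound gives $r\le\prod_{p\le P}p\le4^P$, and so

$$
s\le r/\log_4r=O(q/\log q).
$$

If $\ell\le\sqrt L$, this yields $s\log(\ell+1)=O(L/\log L)$. If $\ell>\sqrt L$, the same estimate follows from $s\le\sqrt L$.

For $U_1$ with $r=pp'$, the cost can be made polynomial even when both primes are large. A block is then a $p\times p'$ matrix, and its relations are the integer matrices $u_a-w_b$. The difference constraints $0\le m^*_{ab}+u_a-w_b\le1$ can be solved by the Bellman–Ford algorithm, which returns a filling $n^0$ or shows that none exists.

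Any other filling is $n^0_{ab}+u_a-w_b$, where the ranges (maximum minus minimum) of $u$ and $w$ add up to at most 2. If $w$ is constant, the filling arises by flipping some constant rows of $n^0$. If $u$ is constant, it arises by flipping some constant columns. These two families share only $n^0$ and are counted by binomial coefficients.

In the remaining case both ranges equal 1, and

$$
n_{ab}=n^0_{ab}+\mathbf 1_R(a)-\mathbf 1_S(b)
$$

for unique nonempty proper subsets $R$ and $S$. The particle number changes by $p'|R|-p|S|$. This matrix is a filling exactly when the rows of $n^0$ in $R$ have support contained in $S$, and all other rows have support containing $S$.

Now fix $|S|$. Rows with fewer than $|S|$ ones must lie in $R$, and rows with more must lie outside it. If some row has exactly $|S|$ ones, its support is the only candidate for $S$. When that candidate is admissible, all such rows may be assigned freely. If no row has exactly $|S|$ ones, then $R$ is fixed, and $S$ is any set of the given size between a known union and a known intersection. In each case the count at fixed $|R|$ and $|S|$ is zero or a binomial coefficient.

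**Result 1.** *For any target, all the $g_N$ can be computed deterministically in time $(\ell+1)^s\,\mathrm{poly}(L)$ for $U_\ell$, and $4^s\,\mathrm{poly}(L)$ for the ring. Both bounds are $2^{O(L/\log L)}$ for every $L$. For $U_1$ the time is polynomial whenever $L$ has at most two distinct prime factors.*

### C. Freezing of levels

To show that these costs cannot be lowered much, we construct targets at which most occupations are forced. Let $L$ be a product of at least two distinct odd primes. Let $h$ be the largest possible value of $m_k$, so that $h=1$ for $U_1$ and $h=2$ for the ring.

Choose a family $\mathcal L$ of lines whose fixed coordinates satisfy $2\le a_i\le(p_i-1)/2$. For the ring we also use their mirror images, and make all choices below symmetrically. Let $\Omega$ be the union of all the chosen lines. None of them has a fixed coordinate equal to 0 or 1.

For a point $a\in\mathbb Z_L$, put $a_i'=0$ if $a_i\ne0$, and $a'_i=1$ otherwise. With $\delta$ denoting unit vectors, define

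$$
f_a=\bigotimes_i(\delta_{a_i}-\delta_{a'_i}).
$$

This vector is orthogonal to every line, and hence to $K_L$. If a point of its support lies on a chosen line, that point agrees with $a$ in all the fixed coordinates of the line, so $a$ lies on the line too. Thus $f_a$ vanishes on $\Omega$ whenever $a\notin\Omega$.

Set $f=\sum_{a\notin\Omega}3^af_a$, reading the exponent as an integer in $[0,L)$. For the ring, use $f_a(k)+f_a(-k)$ in place of $f_a(k)$ in this sum. In both cases the vector multiplying $3^a$ is nonzero at $a$ and has integer entries in $[-2,2]$. At each point the highest contributing power of 3 outweighs all the others. So $f$ vanishes on $\Omega$ and nowhere else.

Outside $\Omega$, choose $m_k^*=0$ where $f_k>0$, and $m^*_k=h$ where $f_k<0$. If $v=m-m^*\in K_L$, then $0=f\cdot v$ is a sum of nonnegative terms. Therefore $v$ vanishes outside $\Omega$: these levels are frozen.

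Call *base point* of a chosen line $\lambda$ the point whose free coordinate is 0. It lies on no other chosen line. Let $u_\lambda$ be the value of $v$ there. Then $v'=v-\sum_\lambda u_\lambda\mathbf 1_\lambda$ lies in $K_L$ and vanishes at every point with a zero coordinate. At any other point $a$ we have $v'_a=f_a\cdot v'=0$. The states at the target are therefore exactly those with

$$
m=m^*+\sum_\lambda u_\lambda\mathbf 1_\lambda,\qquad 0\le m_k\le h, \tag{6}
$$

for uniquely determined integers $u_\lambda$. For the ring, $u_{-\lambda}=u_\lambda$.

It remains to choose $m^*$ on $\Omega$. In our constructions no three lines meet at a point. We put $m^*=0$ at base points, and $m^*=h-1$ at all other points lying on a single line, such as the point with free coordinate 1. Together these impose exactly $u_\lambda\in\{0,1\}$. At a crossing of two lines we have three options:

- $m^*=h-1$ imposes $u_\lambda+u_{\lambda'}\le1$;
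- $m^*=-1$ imposes $u_\lambda+u_{\lambda'}\ge1$;
- for the ring, $m^*=0$ imposes nothing.

An admissible $u$ has particle number

$$
N=N_0+\sum_{\lambda\in\mathcal L}u_\lambda|\lambda|,\qquad N_0=\frac1h\sum_km^*_k.
$$

It accounts for one state of $U_1$. For the ring, each pair $\pm k$ with $m_k=1$ contributes a factor 2 to the number of states. The whole construction takes time polynomial in $L$.

### D. Hardness of the counting problem

We use three known facts about independent sets in cubic graphs.

- Counting them is #P-complete, even for bipartite graphs [13].
- Deciding whether one of a given size exists is NP-complete [14].
- That decision cannot be made in time $2^{o(|V|)}$, with $V$ the vertex set, under the exponential time hypothesis (ETH) [15]. ETH states that 3-SAT has no subexponential algorithm.

*Two primes.* Take a cubic bipartite graph with each side labelled $2,\dots,\nu+1$. Consider a ring with $L=pp'$, where $p,p'\ge2\nu+3$ are distinct primes of size $O(\nu)$. Use the lines $(a,*)$ for one side and $(*,b)$ for the other, the star marking the free coordinate. At the crossings $(\pm a,\pm b)$, put $m^*=1$ if $ab$ is an edge and $m^*=0$ otherwise.

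The admissible $u$ are the independent sets. Suppose one has $i$ and $j$ vertices on the two sides. It leaves $3(\nu-i-j)$ edges with no occupied end, and $i(\nu-j)+j(\nu-i)-3(i+j)$ non-edges between the sides with exactly one occupied end. Its weight is therefore a known power of 2 depending only on $(i,j)$. Moreover $N=N_0+p'i+pj$ determines $(i,j)$, since $i<p$. The $g_N$ thus give the number of independent sets.

*Three primes or more.* Let $L=p_0p_1\cdots p_d$ with $d\ge2$ and $p_0>12\sum_{i\ge1}p_i$. Any two lines now have a coordinate that is fixed for both, so no line of $\mathcal L$ meets a mirror image.

We represent each vertex of a cubic graph by a line $(*;a)$ in direction $p_0$, where $a=(a_1,\dots,a_d)$ is its label. For each *ordered* pair of adjacent vertices we join their lines by a *wire*. A wire is a chain of an even number of lines, using each direction $p_1,\dots,p_d$ at most twice. All wires must have the same sequence of directions, and there must be no crossings other than those along the chains.

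For $d=2$, use distinct labels of the form $(a,a)$ and give each wire its own value $c$ of the zeroth coordinate. The wire from $(a,a)$ to $(b,b)$ consists of $(c;*,a)$ and $(c;b,*)$. Similar representations of subdivided graphs appear in Ref. [16]. A more compact layout for large $d$ is given below.

Along each wire, assign the crossings the values $h-1,-1,h-1,\dots,-1,h-1$. If the first vertex is occupied, the wire variables are forced to be $0,1,\dots,0,1$, and the second vertex must be empty. The other three occupations of the two ends are all possible.

Let $W_{00},W_{10},W_{01}$ be the corresponding generating polynomials of one wire, including the weights of all its crossings. They are nonzero, have nonnegative coefficients, and have degree at most $2\sum_{i\ge1}p_i$. Every vertex has three outgoing and three incoming wires, so

$$
G(x)=G_0(x)\sum_{I\text{ independent}}\rho(x)^{|I|},\qquad \rho(x)\propto x^{p_0}\left(\frac{W_{10}W_{01}}{W_{00}^2}\right)^3. \tag{7}
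$$

Here $G_0$ is the contribution of the empty set. Both $G_0$ and the positive prefactor of $\rho$ are explicit.

Our choice of $p_0$ makes $\deg\rho>0$. Hence $g_N>0$ at $N=\deg G_0+\kappa\deg\rho$ exactly when an independent set of size $\kappa$ exists. Removing leading terms from Eq. (7) one at a time also gives the number of independent sets of each size.

*A compact layout.* Fix $d\ge3$ and let $\nu=\lceil|V|^{1/(d-2)}\rceil$. Take disjoint sets $\mathcal A,\mathcal Y$ of $\nu$ symbols each, and a set $\mathcal C$ of $20d\nu^3$ symbols for the zeroth coordinate. Label the vertices by elements of $\mathcal A^d$ that differ already in the middle coordinates $2,\dots,d-1$.

Following the idea of routing through a random intermediate point [17], the wire from $a$ to $b$ is specified by $(c,y)\in\mathcal C\times\mathcal Y^d$. It is the chain $\lambda_1,\dots,\lambda_d,\mu_1,\dots,\mu_d$, with

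$$
\lambda_i=(c;y_1,\dots,y_{i-1},*,a_{i+1},\dots,a_d),\qquad
\mu_i=(c;b_1,\dots,b_{i-1},*,y_{i+1},\dots,y_d).
$$

Only $\lambda_1$ and $\mu_d$ meet vertex lines, and they meet only the intended ones. Compare this wire with a primed wire, possibly the same one. Since $\mathcal A\cap\mathcal Y=\emptyset$, an intersection requires $c=c'$ and is subject to the following conditions:

1. $\lambda_i$ meets $\lambda'_j$ only if $|i-j|\le1$, $y_l=y'_l$ for $l\le i-2$, and $a_l=a'_l$ for $l\ge i+2$.
2. $\mu_i$ meets $\mu'_j$ only if $|i-j|\le1$, $b_l=b'_l$ for $l\le i-2$, and $y_l=y'_l$ for $l\ge i+2$.
3. $\lambda_i$ meets $\mu'_j$ only if $(i,j)=(1,d)$ and $a=b'$, or if $(i,j)=(d,1)$ and $y,y'$ agree in the middle coordinates.

In particular, a wire has no unwanted crossing with itself.

Place the wires one at a time, drawing $(c,y)$ uniformly. For a given $i$ in case 1, at most $3\nu^{i+1}$ earlier wires satisfy the condition on $a'$. Each is hit with probability at most $\nu^{2-i}/|\mathcal C|$. Case 2 is symmetric. Case 3 contributes at most $(3+3|V|\nu^{2-d})/|\mathcal C|\le6/|\mathcal C|$, and the same with the two wires exchanged. The probability of any conflict is therefore at most

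$$
(6d\nu^3+12)/|\mathcal C|<1.
$$

A valid choice always exists, and exhaustive search finds it in polynomial time.

By Bertrand's postulate we may take $p_1,\dots,p_d=O(\nu)$ and $p_0=O(\nu^3)$. Then $L=O(|V|^{(d+3)/(d-2)})$. For any $\varepsilon>0$, a large enough fixed $d$ gives $L^{1-\varepsilon}=o(|V|)$.

Finally, an occupation string can be checked in polynomial time, so the counting and decision problems lie in #P and NP respectively.

**Result 2.** *Computing $g_N$ is #P-complete, under polynomial-time Turing reductions, for the ring when $L$ is a product of two distinct primes, and for $U_1$ when it is a product of three. With three primes, deciding whether $g_N>0$ is NP-complete for both. Under ETH, neither decision problem can be solved for all $L$ in time $2^{O(L^{1-\varepsilon})}$, for any $\varepsilon>0$.*

Both counting thresholds are sharp: with one prime fewer, Result 1 gives polynomial time.

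### E. Orthogonalization of the relations

We now turn to the number of distinct values. It is controlled by Gaussian sums over lattices, a standard tool in the geometry of numbers [18].

Let $\theta(\xi)=\sum_{c\in\mathbb Z}e^{-\xi c^2}$. Poisson summation gives $\theta(\xi)=\sqrt{\pi/\xi}\,\theta(\pi^2/\xi)$. It also shows that shifting $c$ by a real constant cannot increase the sum. If a lattice $\Gamma$ has a basis with squared Gram–Schmidt lengths $\beta_b$, summing over the basis coefficients in order gives

$$
\sum_{v\in\Gamma}e^{-\alpha|v|^2}\le\prod_b\theta(\alpha\beta_b). \tag{8}
$$

Let $M=p_1\cdots p_d$ be squarefree, with the primes in *increasing* order. We build a basis of $\mathbb Z^M$ in stages. Stage $j\le d$ consists of the lines in direction $p_j$ whose coordinates $a_1,\dots,a_{j-1}$ are all nonzero. The last stage consists of the $\varphi(M)$ points with no zero coordinate.

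Substituting $\delta_0=\mathbf 1-\sum_{a\ne0}\delta_a$ shows by induction that stages $1,\dots,j$ generate all lines in directions $p_1,\dots,p_j$. It also shows that all stages together generate $\mathbb Z^M$. There are $M$ vectors in total. They therefore form a basis of $\mathbb Z^M$, and the first $d$ stages form a basis of $K_M$.

In a single factor $\mathbb R^p$, orthogonalize $\delta_1,\dots,\delta_{p-1}$ after $\mathbf 1$. At step $a$ one subtracts from $\delta_a$ its mean over the $p-a+1$ remaining coordinates. The squared lengths are

$$
\tau_p(a)=\frac{p-a}{p-a+1},\qquad\prod_a\tau_p(a)=\frac1p,\qquad\sum_a\tau_p(a)=p-H_p,
$$

where $H_p$ is the harmonic number.

Projecting stage $j$ orthogonally to the earlier stages removes the component along $\mathbf 1$ in each factor $i<j$. In lexicographic order, the Gram–Schmidt process then acts factor by factor, because a Kronecker product of unitriangular matrices is unitriangular. Thus

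$$
\beta_b=p_j\prod_{i<j}\tau_{p_i}(a_i)\ \text{ at stage }j,\qquad
\beta_b=\prod_{i\le d}\tau_{p_i}(a_i)\le1\ \text{ at the last stage}. \tag{9}
$$

The product of the $\beta_b$ over the last stage is $e^{-2\Delta(M)}$, where

$$
\Delta(M)=\frac{\varphi(M)}2\sum_{p\mid M}\frac{\ln p}{p-1}.
$$

This is the quantity familiar from the cyclotomic discriminant. Since $\mathbb Z^M$ has determinant 1, the product over the basis of $K_M$ is $e^{2\Delta(M)}$.

Let $q_y$ be the product of all primes up to $y$, and let $\gamma$ be Euler's constant. Mertens' theorems state that $\varphi(q_y)/q_y\sim e^{-\gamma}/\ln y$ and $\sum_{p\le y}\ln p/(p-1)\sim\ln y$. The logarithms cancel:

$$
\frac{\Delta(q_y)}{q_y}\to\frac{e^{-\gamma}}2,\qquad\frac{\Delta(q_y/2)}{q_y/2}\to e^{-\gamma}. \tag{10}
$$

We also need the $\beta_b$ to be bounded on average, uniformly in $y$. Take $M=q_y/2$, whose primes are $3,5,7,11,\dots$. In the first three stages, Eq. (9) gives $\beta_b<4$. The sum of the $\beta_b$ over stage $j$ is $MA_j$, where

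$$
A_j=\prod_{i<j}\Big(1-\frac{H_{p_i}}{p_i}\Big),\qquad A_4=\frac7{18}\cdot\frac{163}{300}\cdot\frac{617}{980}<0.1331.
$$

For $p\ge11$,

$$
1-\frac{H_p}p\le\Big(1-\frac\gamma p\Big)\Big(1-\frac{\ln p}p\Big)\le\Big(1-\frac\gamma p\Big)p^{-1/(p-1)}.
$$

The first step uses $H_p>\ln p+\gamma$. The second uses $-\ln(1-u)\ge u+u^2/2$ and $\ln p\ge2p/(p-1)$.

The exponent of a prime $p$ in $n!$ is at most $n/(p-1)$, and $n!\ge((n+1)/e)^n$. Taking $n=p_j-1$ gives $\prod_{p<p_j}p^{1/(p-1)}\ge p_j/e$, where the product includes $p=2$. The primes below 11 contribute $2\cdot3^{1/2}5^{1/4}7^{1/6}<7.165$ to it. Therefore

$$
\sum_{j\ge4}A_j\le7.165\,e\,A_4\sum_{j\ge4}\frac1{p_j}\prod_{4\le i<j}\Big(1-\frac\gamma{p_i}\Big)\le\frac{7.165\,e\,A_4}\gamma<4.5, \tag{11}
$$

because the middle sum telescopes.

### F. Number of distinct values

Let $D(q,\ell)$ be the number of distinct values of Eq. (1), over all particle numbers. Let $\Pi(q,\ell)$ be the probability that two independent uniformly random strings give the same value. The Cauchy–Schwarz inequality gives $D\ge1/\Pi$.

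If $q$ divides $q'$, the $q'$-th roots of unity split into $q'/q$ rotated copies of the $q$-th roots. Hence

$$
D(q',\ell)\le D(q,\ell)^{q'/q},\qquad\Pi(q',\ell)\ge\Pi(q,\ell)^{q'/q}. \tag{12}
$$

By the independence of blocks, equality holds when $q$ is the product of the distinct primes dividing $q'$. Every squarefree number divides $q_y$ for large $y$. So a lower bound on $-q_y^{-1}\ln\Pi(q_y,\ell)$ in the limit $y\to\infty$ holds for every $q$.

*Upper bound.* Distinct values correspond to distinct projections of $m$ orthogonally to $K_q$. Since $\mathbf 1\in K_q$, these projections have squared length at most $|m-\frac\ell2\mathbf 1|^2\le q\ell^2/4$. For $q=q_y$ they lie in a lattice whose Gram–Schmidt lengths are those of the last stage. Equation (8), with $\theta(\xi)\le1+\sqrt{\pi/\xi}$ and $\beta_b\le1$, gives for any $\eta>0$

$$
D(q,\ell)\le e^{\eta q\ell^2/4}\big(1+\sqrt{\pi/\eta}\big)^{\varphi(q)}e^{\Delta(q)}.
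$$

Letting $y\to\infty$ and then $\eta\to0$, we find $\limsup q_y^{-1}\ln D(q_y,\ell)\le e^{-\gamma}/2$.

*Lower bound.* Let $M=q_y/2$ and now put $h=2\ell$. The $2M$-th roots of unity are the $M$-th roots and their negatives. A difference of two fair binomial variables with $\ell$ trials is a shifted binomial variable with $h$ trials. Hence $\Pi(q_y,\ell)=\Pi(M,h)$.

For two random strings, each component of the difference of the vectors $m$ equals $v$ with probability

$$
4^{-h}\binom{2h}{h+v}\le c_he^{-\alpha v^2},\qquad c_h=4^{-h}\binom{2h}h,\quad\alpha=\ln\Big(1+\frac1h\Big).
$$

Indeed, for $1\le v\le h$ the ratio of consecutive terms is $\exp(-2\,\mathrm{artanh}\frac{2v-1}{2h+1})$, which is at most $e^{-(2v-1)\alpha}$ by convexity.

We sum over $K_M$, apply Eq. (8), and use Poisson summation in each factor. As $\pi/\alpha>1$, we obtain

$$
\ln\Pi(M,h)\le-\Delta(M)+M\ln\big(c_h\sqrt{\pi/\alpha}\big)+\sum_b\ln\theta\Big(\frac{\pi^2}{\alpha\beta_b}\Big), \tag{13}
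$$

where $b$ runs over the basis of $K_M$.

In the first three stages, the argument $\xi$ of $\theta$ exceeds $\pi^2/(4\alpha)>6$. Each of these at most $M$ terms therefore satisfies

$$
\ln\theta(\xi)\le\frac2{e^\xi-1}\le\frac{8\alpha}{\pi^2}\cdot\frac6{e^6-1}<0.013\,\alpha.
$$

For the other stages we use Gauss's product $\theta(\xi)=\prod_{k\ge1}\frac{1-w^k}{1+w^k}$ with $w=-e^{-\xi}$. Expanding its logarithm and using $u/(e^u+1)<0.28$ gives

$$
\ln\theta(\xi)=\sum_{k\text{ odd}}\frac2{k(e^{k\xi}+1)}\le\frac{0.56}\xi\cdot\frac{\pi^2}8.
$$

Each term of Eq. (13) is thus at most $0.07\,\alpha\beta_b$. By Eq. (11), the whole sum over $b$ is below $0.33\,\alpha M$. Equations (10) and (12) now give, for every $q$,

$$
-\frac{\ln\Pi(q,\ell)}q\ge\frac12\Big[e^{-\gamma}-\ln\big(c_h\sqrt{\pi/\alpha}\big)-0.33\,\alpha\Big]. \tag{14}
$$

For $\ell=1$ we have $c_h=3/8$ and $\alpha=\ln\frac32$. The right side then exceeds $\frac12(0.561-0.043-0.134)=0.192$, which is larger than $\ln1.21$.

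For general $\ell$, we use $1/(h+\frac12)\le\alpha\le1/h$ and the fact that $(h+\frac14)c_h^2$ increases to $1/\pi$. The logarithm on the right of Eq. (14) is then at most $1/(8h)$.

**Result 3.** *For every $L$, the first principal spectrum has $D(L,1)\ge1.21^L$ distinct values. For every $\ell$,*

$$
\frac{e^{-\gamma}}2-\frac1{8\ell}\ \le\ \inf_q\frac{\ln D(q,\ell)}q\ \le\ \frac{e^{-\gamma}}2=0.2807\ldots
$$

*For each $\ell$ and $\varepsilon>0$, the bound $D(q,\ell)\le\exp[(e^{-\gamma}/2+\varepsilon)q]$ holds for all multiples $q$ of a suitable $q_y$. In particular, $D(L,1)\le1.325^L$ for a positive fraction of all $L$.*

This quantifies the clustering with increasing $\ell$ that was observed in Ref. [6] and left for further study. At the most degenerate sizes, $\ln D$ is proportional to $L/\ell$, with a coefficient tending to $e^{-\gamma}/2$ as $\ell$ grows.

The half-filled sector $N=\lfloor L/2\rfloor$ contains at least a fraction $1/(L+1)$ of all strings. Restricting to it multiplies $\Pi$ by at most $(L+1)^2$, so the lower bounds hold there up to that factor.

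## IV. Applications

*First principal spectrum.* At $L=100$ and half filling, enumeration involves about $10^{27}$ classes of configurations. Here $s=2$, with $T(0)=1+x^2$ and $T(\pm1)=x$. For any target, Eq. (4) is a product of ten sums of at most three terms. At the origin it reads

$$
G(x)=\big[(1+x^2)^5+2x^5\big]^{10}.
$$

The case $L=30$ gives a check by hand with three primes. At $x=1$, the cell table takes the value 10 at the origin. It takes the values 6, 2 and 1 on six points each, of modulus $1$, $\sqrt3$ and $2$ respectively. Equation (4) gives

$$
10^5+6\,(6^5+2^5+1)=146854
$$

subsets with zero sum, in agreement with Ref. [10].

*Tight-binding ring.* Equation (5) gives any degeneracy in polynomial time whenever $s=O(\log L)$. This includes all sizes $L=2^a3^bp^c$ with $p$ prime.

Let $D_{\rm ring}(L)$ be the number of distinct many-body energies, with $L\ge3$. The sum $z=\sum_kn_k\zeta_L^k$ is determined by $\mathrm{Re}\,z$ and $\mathrm{Re}(\zeta_Lz)$, which are both ring energies divided by $-2t$. Conversely, the map $(E,E')\mapsto-(E+\zeta_LE')/t$ is injective, and its values have coefficients in $\{0,\dots,4\}$. Hence

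$$
D(L,1)\le D_{\rm ring}(L)^2\le D(L,4).
$$

By Result 3, the ring has at least $1.1^L$ distinct energies for every $L\ge3$, and at most $1.151^L$ for a positive fraction of all sizes.

The usual recursion, which adds one single-body level at a time and merges equal partial sums, never stores more values than the final table. It therefore produces the complete MBDoS in time $1.151^L\,\mathrm{poly}(L)$ at these sizes. No method can list it in fewer than $1.1^L$ steps at any size.

Result 2 also applies to exact histograms. A nonzero level spacing, divided by $t$, is an algebraic integer whose conjugates have modulus at most $2L$. Its modulus is therefore at least $(2L)^{-L}$. A bin with endpoints given to $O(L\log L)$ bits can thus isolate a level, so exact counting in arbitrary bins is #P-hard.

*Other chains.* Equation (5) remains valid if some modes are required to be empty, since this only restricts the fillings counted in $T_C$. The antiperiodic ring uses the odd modes of a ring of size $2L$. The open chain uses the modes $1,\dots,L$ of a ring of size $2L+2$.

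For the critical transverse field Ising chain [19], the quasiparticle energies are

$$
4J\sin\frac{\pi j}{2L}=-4J\cos\frac{2\pi(j+L)}{4L},\qquad0\le j<2L,
$$

with $j$ odd or even according to the parity sector. These are modes of a ring of size $4L$, and the parity constraint selects even or odd powers of $x$. The time bound $2^{O(L/\log L)}$ therefore holds for all these models.

## V. Conclusion

We have replaced the exponential enumeration behind the principal spectra by an exact formula whose cost per value is subexponential at every size. Under ETH, its exponent $L/\log L$ is optimal up to a factor $L^{o(1)}$ for the first principal spectrum and for the ring. Counting passes from polynomial to #P-complete at three distinct prime factors for the former and at two for the latter. Complete tables are always exponentially long, and we have bounded their smallest growth rate from both sides.

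These results concern individual principal spectra and chains governed by one of them. A general band structure requires the joint distribution of several $U_\ell$, which we have not treated. Our bounds on the smallest growth rate coincide only as $\ell\to\infty$, and whether it equals $e^{-\gamma}/2$ already for $\ell=1$ remains open.
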